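\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\sym}{\mathop{\rm sym}}
\newcommand{\dist}{\mathop{\rm dist}}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\Re}{\mathop{\rm Re}}

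\begin{document}

\title[Scattering on arbitrary bounded backgrounds]{Direct and inverse scattering for Schr\"odinger operators on arbitrary bounded steplike backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on the scattering data of one-dimensional Schr\"odinger operators whose potentials approach two bounded continuous backgrounds on the two half-axes. The backgrounds need not be reflectionless, and their spectra may have any geometry and any spectral type. In particular, all Bohr almost periodic backgrounds are covered. The required decay is governed by the growth of the background solutions. It is at worst exponential, and for the Levitan class it is the second moment condition.
\end{abstract}

\maketitle

\section{Introduction}

Ever since the inverse scattering transform was introduced in \cite{GGKM}, two questions have been asked for each new class of potentials: which scattering data occur, and how is the potential recovered from them? We answer both for the operator
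\[
L=-\frac{d^2}{dx^2}+q(x),\qquad x\in\R,
\]
when $q$ is close, as $x\to\pm\infty$, to the potential of a given background operator
\[
L_\pm=-\frac{d^2}{dx^2}+p_\pm(x),\qquad x\in\R .
\]

For $p_\pm=0$ the answer is classical, see \cite{L,M}. Two different constants are treated in \cite{BF,CK,DS,EGLT}, and a periodic background by Firsova \cite{F}. Boutet de Monvel, Egorova, and Teschl \cite{BET} characterized the data for two finite-gap backgrounds under a second moment condition. The work closest to ours is that of Grunert \cite{G1,G2} on almost periodic infinite-gap backgrounds of the Levitan class. Under the second moment condition she derived the Gel'fand--Levitan--Marchenko (GLM) equation and a list of necessary conditions \cite[Thm.~4.8]{G2}. The inverse problem is not treated there.

For Jacobi matrices of Szeg\H o class, Volberg and Yuditskii \cite{VY} developed inverse scattering on homogeneous Cantor sets. For more general asymptotics there are results on the direct problem \cite{DS,GNP} and on the stability of spectral types \cite{DLYZ}. All characterizations of scattering data known to us require backgrounds which are reflectionless and have purely absolutely continuous spectrum. We will only assume the following.

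\begin{hypothesis}\label{hyp}
The functions $p_+$ and $p_-$ are real, bounded, and continuous.
\end{hypothesis}

The growth of the background solutions is measured by \emph{admissible weights} $\omega_\pm$, see Definition~\ref{def:adm}. They always exist. We consider all real $q\in L^1_{\rm loc}(\R)$ with
\begin{equation}\label{decay}
\pm\int_0^{\pm\infty}w_\pm(|x|)\,|q(x)-p_\pm(x)|\,dx<\infty,\qquad w_\pm(x)=(1+x)^2\omega_\pm(x)\,\omega_\pm(4x).
\end{equation}
The scattering data consist of two reflection coefficients $R_\pm$, the Wronskian $W$ of the Jost solutions, and two singular measures $\nu_\pm$ which generalize the norming constants. Our main result, Theorem~\ref{thm:main}, is this:
\begin{quote}
\emph{Under Hypothesis~\ref{hyp}, the scattering map is a bijection from the class \eqref{decay} onto the set of data satisfying conditions {\bf I--IV} below. The potential is recovered from either of the two GLM equations.}
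\end{quote}
The conditions involve only the data and the backgrounds. By Lemma~\ref{lem:ex}, the following weights $w_\pm$ are allowed:
\begin{enumerate}[\rm(a)]
\item $(1+x)^2\E^{cx}$ with $c$ large, for every background.
\item $(1+x)^2\E^{cx}$ with any $c>5\Gamma$, if the background is almost periodic and its Lyapunov exponent is at most $\Gamma$ on the spectrum.
\item $(1+x)^\ell$ with $\ell$ large, if the background is reflectionless with homogeneous spectrum.
\item $(1+x)^\ell$ with any $\ell\ge2$, for the Levitan class and for a larger class which allows Cantor spectrum.
\end{enumerate}
Thus (d) solves the inverse problem in the setting of \cite{G2}, while (a) and (b) include backgrounds with singular continuous or dense point spectrum. In (d) the theorem fails for $\ell<2$ (Proposition~\ref{prop:sharp}). We do not claim that the rates in (a)--(c) are optimal.

The general scheme is Marchenko's \cite{M}: solve the two GLM equations and identify the two resulting potentials by Liouville's theorem. In \cite{M,BET} the singularities that must be removed are isolated band edges. Here they may fill a set of any size, and the operator may have singular spectrum on it. We replace the edge conditions by one two-sided estimate (condition {\bf III}). The singularities are then removed by combining an argument of Aleksandrov \cite{A} with Poltoratski's theorem \cite{P}.

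\section{The Weyl solutions and the Riemann function of the backgrounds}

We write $\C_+$ for the upper half-plane, $\langle z\rangle=(1+|z|^2)/\Im z$, and $W(f,g)=fg'-f'g$. For a solution $u$ of a Schr\"odinger equation we put $\vec u=(u(0),u'(0))^\top$. If $z$ stays in a bounded set, $|\vec u|$ is comparable to the maximum of $|u|$ on any fixed compact interval. Constants in $\lesssim$ and $\asymp$ may depend on the potentials and on the bounds for $|z|$ and for the space variables that are indicated. We use Weyl--Titchmarsh theory as in \cite{T}.

For $z\in\C_+$ let $\psi_\pm(z,\cdot)\in L^2(\R_\pm)$ be the Weyl solution of $L_\pm$ with $\psi_\pm(z,0)=1$. Then $m_\pm(z)=\pm\psi_\pm'(z,0)$ is a Herglotz function. We put
\[
\eta_\pm(\la)=\Im m_\pm(\la+\I0),\qquad \Sigma_\pm=\{\la\in\R:\ 0<\eta_\pm(\la)<\infty\}.
\]
These sets may have measure zero. One-sided statements are formulated for the right half-axis, with the index $+$ dropped. Their left versions follow by the reflection $x\mapsto-x$.

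So let $L_0=-d^2/dx^2+p$ have spectrum $\sigma$ and Green's function $G_0$. Recall that
\begin{equation}\label{green}
\Im\big(\psi'(z,x)\overline{\psi(z,x)}\big)=\Im z\int_x^\infty|\psi(z,y)|^2dy .
\end{equation}
For $z=\I\tau$, $\tau\to+\infty$, and $\kappa=\sqrt{-z}$ with $\Re\kappa>0$, we have
\begin{equation}\label{high}
\psi(z,x)=\E^{-\kappa x}(1+o(1)),\qquad \|\psi(z,\cdot)\|_{L^2(x,\infty)}=o(|\psi(z,x)|).
\end{equation}
A function in $L^2(x,\infty)$ orthogonal to all $\psi(z,\cdot)$ vanishes. Write $g(z,x)=G_0(z;x,x)=\int(\la-z)^{-1}d\rho_x(\la)$. Since $g(-r,x)\lesssim r^{-1/2}$ for large $r$, we have uniformly in $x,y$
\begin{equation}\label{rho}
\rho_x((-\infty,r])\lesssim r^{1/2}\quad(r\ge1),\qquad |G_0(z;x,y)|\le\sup_t\int\frac{d\rho_t(\la)}{|\la-z|}.
\end{equation}

Let $s(z;x,t)=-s(z;t,x)$ be the solution in $x$ of $-u''+pu=zu$ with $u(t)=0$, $u'(t)=-1$. Gronwall's inequality gives
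\begin{equation}\label{born}
|s(\la;x,t)|\le\la^{-1/2}\exp\big(\la^{-1/2}\|p\|_\infty|t-x|\big),\qquad\la>0.
\end{equation}
Let $D(x,y;t,r)$, $|y-r|\le t-x$, be the Riemann function of the equation $u_{xx}-u_{yy}=(p(x)-p(y))u$. It is the solution of
\begin{equation}\label{goursat}
D(x,y;t,r)=1+\frac12\iint\big(p(x')-p(y')\big)D(x',y';t,r)\,dx'dy',
\end{equation}
where we integrate over the characteristic rectangle with opposite vertices $(x,y)$ and $(t,r)$. Extended by zero, $\frac12D$ solves the wave equation for $x<t$ with Cauchy data $(0,-\delta_r)$ at $x=t$. Hence it is the kernel of $s(L_0;x,t)$, and every solution $u$ of $-u''+pu=zu$ satisfies
\begin{equation}\label{prod}
s(z;x,t)\,u(r)=\frac12\int_{|y-r|\le t-x}D(x,y;t,r)\,u(y)\,dy .
\end{equation}

\begin{definition}\label{def:adm}
Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing with $\omega(h+1)\lesssim\omega(h)$, and put $\omega_1(h)=(1+h)\omega(h)$. We call $\omega$ admissible if
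\begin{align}
|D|+|\partial_xD|+|\partial_yD|&\lesssim\omega(t-x),&&|y-r|\le t-x,\label{adm1}\\
|\psi(z,y)|&\lesssim\omega_1(y-x)\big(|\psi(z,x)|+|\psi'(z,x)|\big),&&x\le y,\label{adm2}
\end{align}
the second estimate being uniform for $z$ in bounded subsets of $\C_+$.
\end{definition}

\begin{lemma}\label{lem:adm}
Let $M\ge1$ be nondecreasing with $M(h+1)\lesssim M(h)$. Suppose that $|s(\la;x,t)|\lesssim M(|t-x|)$ for all $\la\in\sigma$ and $x,t\in\R$. Then $(1+h)^3M(h)$ is admissible.
\end{lemma}

\begin{proof}
Let $h=t-x$. Splitting the integral at $\la=(1+h)^2$ and using \eqref{rho} and \eqref{born}, we get
\[
\int|D(x,y;t,r)|^2dy=4\int|s(\la;x,t)|^2d\rho_r(\la)\lesssim(1+h)M(h)^2 .
\]
The Cauchy--Schwarz inequality in \eqref{goursat} gives $|D|\lesssim(1+h)^2M(h)$. Differentiation of \eqref{goursat} costs one more factor $1+h$. This proves \eqref{adm1}.

Now let $h=y-x\ge1$ and rescale $\psi$ so that $|\psi(z,x)|+|\psi'(z,x)|=1$. Take $\la\in\sigma$ with $d:=|z-\la|=\dist(z,\sigma)$. The solution at $\la$ with the same initial data at $x$ is a combination of $s(\la;\cdot,x)$ and $s(\la;\cdot,x+\delta)$ with bounded coefficients, for a small fixed $\delta$. Variation of constants therefore gives
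\begin{equation}\label{near}
\max_{[x,y]}|\psi|\lesssim M(h)+d\,h\,M(h)\max_{[x,y]}|\psi| .
\end{equation}
If $dhM(h)$ is small, then $|\psi(z,y)|\lesssim M(h)$. Otherwise multiply $\psi$ by a smooth cutoff which vanishes left of $x$ and equals one right of $x+1$. Applying $L_0-z$ yields a bounded function supported in $[x,x+1]$. Hence, by \eqref{rho},
\begin{equation}\label{far}
|\psi(z,y)|\lesssim\sup|G_0(z;\cdot,\cdot)|\lesssim d^{-1}\lesssim hM(h).\qedhere
\end{equation}
\end{proof}

Recall that $p$ is reflectionless if $\Re g(\la+\I0,x)=0$ for all $x$ and a.e.\ $\la\in\sigma$. The set $\sigma$ is homogeneous if $|\sigma\cap(\la-\eps,\la+\eps)|\ge c_0\eps$ for $\la\in\sigma$, $0<\eps\le1$, and some $c_0>0$. Let $E_0=\inf\sigma$. Denote the gaps by $(a_j,b_j)$, their lengths by $\gamma_j$, and their mutual distances by $d_{jk}$.

\begin{lemma}\label{lem:ex}
The following weights are admissible.
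\begin{enumerate}[\rm(a)]
\item $\E^{ch}$, with $c$ depending only on $\|p\|_\infty$.
\item $\E^{ch}$ for every $c>\Gamma$, if $p$ is almost periodic and its Lyapunov exponent is at most $\Gamma$ on $\sigma$.
\item $(1+h)^a$ for some $a$, if $p$ is reflectionless and $\sigma$ is homogeneous.
\item $1$, if in addition to the assumptions of {\rm(c)}
\begin{equation}\label{craig}
\sum_j\gamma_j\Big(1+\frac1{a_j-E_0}\Big)\Pi_j<\infty,\qquad \Pi_j=\prod_{k\ne j}\Big(1+\frac{\gamma_k}{d_{jk}}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)--(c) we use Lemma~\ref{lem:adm}. Part (a) follows from \eqref{born} and Gronwall's inequality.

(b) By \eqref{born} it suffices to consider a compact part of $\sigma$. Let $\Gamma<c'<c$. By the uniform subadditive ergodic theorem \cite{Fu}, for each $\la\in\sigma$ there is $h_0$ such that all transfer matrices over intervals of length $h_0$ have norm at most $\E^{c''h_0}$, where $\Gamma<c''<c'$. With $c'$ in place of $c''$ this persists near $\la$. Submultiplicativity and compactness give $M(h)=\E^{c'h}$.

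(c) For a.e.\ $\la\in\sigma$ the two Weyl solutions of $L_0$ are complex conjugate. Hence $|s(\la;x,t)|\le2|g(\la,x)g(\la,t)|^{1/2}$, and $|g(\la,x)|/\pi$ is the density of $\rho_x$. Let $h=|t-x|$. By \eqref{born} we only need to consider $\la\in\sigma$ with $\la\le(1+h)^2$. Put $A(\eps)=\max\{1,|s(z;x,t)|:|z-\la|\le\eps\}$. Then $\log A(1)\lesssim1+h$.

By \eqref{rho} and Chebyshev's inequality, $|s|\le C(1+h)/\eps$ on a closed subset of $[\la-\eps,\la+\eps]$ of measure at least $c_0\eps/2$. Apply the two-constants theorem in the disc of radius $2\eps$ slit along this set. With some $\vartheta=\vartheta(c_0)\in(0,1)$ it gives
\[
\log A(\eps)\le\vartheta\log\big(C(1+h)/\eps\big)+(1-\vartheta)\log A(2\eps).
\]
Iterating $n\asymp\log(2+h)$ times, we find $\log A(2^{-n})\lesssim\log(2+h)$. So $M$ is a power.

(d) By the approximation theorem of Sodin and Yuditskii \cite{SY}, $p$ is a locally uniform limit of finite-gap potentials whose spectra arise from $\sigma$ by closing all but finitely many gaps. These potentials are uniformly bounded by the trace formula. For each of them
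\[
g(z,x)^2=\frac1{4(E_0-z)}\prod_j\frac{(z-\mu_j(x))^2}{(z-a_j)(z-b_j)},\qquad\mu_j(x)\in[a_j,b_j].
\]
The residue at a band edge $E$ has the form $\epsilon_Eu_E(x)^4$, where $\epsilon_E=\pm1$ and $u_E$ is a real solution at $E$. The product formula gives $u_E^4\le c_E$, where $c_{a_j}=c_{b_j}=\gamma_j\Pi_j/(a_j-E_0)$ and $c_{E_0}=\prod_k(1+\gamma_k/(a_k-E_0))$. By \eqref{craig}, $\sum_E(1+|E|)^{1/2}c_E<\infty$. As in \cite{BET,G1},
\begin{equation}\label{Dsum}
D(x,y;t,r)=-4\sum_E\epsilon_E\,u_E(x)u_E(y)u_E(t)u_E(r).
\end{equation}

To verify \eqref{Dsum}, note that the sum solves the wave equation and is symmetric in $y,r$. So it suffices to evaluate it for $r-y=t-x$. Let $\tilde G(x,t)$ be the product of solutions which equals $G_0(z;x,t)$ for $x\le t$. Crossing a band turns $\tilde G(x,t)$ into $-\tilde G(t,x)$. Hence $\tilde G(t,x)\tilde G(y,r)+\tilde G(x,t)\tilde G(r,y)$ is meromorphic in $z$, with residues $2\epsilon_Eu_E(x)u_E(y)u_E(t)u_E(r)$. For $r-y=t-x$ it behaves like $-1/(2z)$ at infinity, so the right side of \eqref{Dsum} equals $1$.

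Since $|u_E'|\lesssim(1+|E|)^{1/2}\|u_E\|_\infty$, \eqref{adm1} holds with $\omega=1$, uniformly along the approximating sequence. Partial fractions give $|g(z,x)|^2\lesssim1/\Im z$. Both bounds pass to the limit.

The first bound implies $\sup_\sigma|s(\cdot;x,t)|=\|s(L_0;x,t)\|\lesssim|t-x|$. So \eqref{near} holds with $M(h)=1+h$. The second implies $\rho_x(I)\lesssim|I|^{1/2}$ for intervals $I$. So $d^{-1}$ can be replaced by $d^{-1/2}$ in \eqref{far}. Distinguishing whether $dh^2$ is small or not, we obtain \eqref{adm2}.
\end{proof}

In the Levitan class the band lengths are bounded below and $\sum\gamma_j<\infty$, so (d) applies. Condition \eqref{craig} is of the type introduced by Craig \cite{Cr}. It also holds for small analytic quasi-periodic potentials with Diophantine frequency. These are reflectionless with homogeneous spectrum \cite{DGL}, and their gaps are exponentially small and polynomially separated in the gap label \cite{DG,BDGL}.

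\section{The direct scattering problem}

We start with the transformation operators. Let $v>0$ be locally integrable on $\R$ with $\int_0^\infty(1+x)v\,dx<\infty$. Put $\xi=(x+y)/2$ and
\[
Q(\xi)=\int_\xi^\infty v,\qquad Q_h(\xi)=hQ(\xi)+\int_\xi^{\xi+h}v\qquad(0<h\le1).
\]
For a continuous real kernel $A$ we consider the following estimates. They are required for $x_0\le x\le y$ and every $x_0$, with constants depending on $x_0$:
\begin{align}
|A(x,y)|&\lesssim Q(\xi),\tag{A}\\
|A(x+h,y+h)-A(x,y)|&\lesssim Q_h(\xi).\tag{B}
\end{align}
Condition (B) is the integrated form of $|(\partial_x+\partial_y)A|\lesssim v(\xi)+Q(\xi)$. By Schur's test, a kernel with (A) is bounded on $L^2(x,\infty)$, and its norm tends to $0$ as $x\to\infty$. Since $Q$ decreases and $\int_\xi^\infty\int_t^{t+h}v\,dt\le hQ(\xi)$, we have for $x_0\le x\le y$
\begin{equation}\label{conv}
\begin{split}
&\int_x^\infty Q(\tfrac{x+t}2)Q(\tfrac{t+y}2)\,dt\lesssim Q(\xi),\\
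&\int_x^\infty\Big(Q(\tfrac{x+t}2)Q_h(\tfrac{t+y}2)+Q_h(\tfrac{x+t}2)Q(\tfrac{t+y}2)\Big)dt\lesssim hQ(\xi).
\end{split}
\end{equation}
The kernels $K$ and $N$ below vanish for $y<x$.

\begin{lemma}\label{lem:K}
\begin{enumerate}[\rm(i)]
\item If $K$ satisfies {\rm(A)} and {\rm(B)}, then $(I+K)^{-1}=I+N$, where $N$ satisfies {\rm(A)} and {\rm(B)}, and $N(x,x)=-K(x,x)$.
\item Let $V=q-p$ satisfy $\int_0^\infty\omega_1|V|<\infty$, and put $v(x)=\omega(|x|)|V(x)|+\E^{-x^2}$. There is a kernel $K$ with {\rm(A)}, {\rm(B)}, and $K(x,x)=\frac12\int_x^\infty V$ such that
\[
\phi(z,x)=\psi(z,x)+\int_x^\infty K(x,y)\psi(z,y)\,dy,\qquad z\in\C_+,
\]
solves $-\phi''+q\phi=z\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Iteration of $N(x,y)=-K(x,y)-\int_x^yK(x,t)N(t,y)dt$ gives (A). Denote translated kernels by $A^h(x,y)=A(x+h,y+h)$. Then $N^h-N=-(I+N^h)(K^h-K)(I+N)$, and \eqref{conv} gives (B).

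(ii) Let $\Omega=\{(t,r):0\le r-t\le y-x,\ r+t\ge2\xi\}$ and consider
\begin{equation}\label{Keq}
K(x,y)=\frac12\int_\xi^\infty V(t)D(x,y;t,t)\,dt+\frac12\iint_\Omega V(t)K(t,r)D(x,y;t,r)\,dt\,dr .
\end{equation}
On $\Omega$ we have $t\ge x$ and $|VD|\lesssim v(t)$, and $r$ ranges over an interval of length at most $2(t-x)$. So the $n$th iterate is bounded by $C^{n+1}Q(\xi)\big(\int_x^\infty(t-x_0)v\,dt\big)^n/n!$. This yields a solution with (A), and the value on the diagonal follows from \eqref{Keq}.

Now replace $(x,y)$ by $(x+h,y+h)$. This changes $D$ by $O(h\,\omega(t-x))$, which contributes $O(hQ(\xi))$. It also removes $\xi\le t\le\xi+h$ from the first integral and $2\xi\le r+t\le2\xi+2h$ from the second. These parts contribute $O(\int_\xi^{\xi+h}v)$ and $O(hQ(\xi))$. Thus (B) holds.

Finally, \eqref{Keq} and \eqref{prod} give $\phi(z,x)=\psi(z,x)+\int_x^\infty s(z;x,t)V(t)\phi(z,t)dt$, which implies the differential equation.
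\end{proof}

We call $\phi$ the Jost solution. It is the only solution with $\|\phi-\psi\|_{L^2(x,\infty)}=o(\|\psi\|_{L^2(x,\infty)})$ as $x\to\infty$.

From now on \eqref{decay} is assumed, so that
\begin{equation}\label{vmom}
\int_0^\infty(1+x)^2\omega(4x)v(x)\,dx<\infty,\qquad\text{and hence}\quad\int_0^\infty Q(\tfrac{x_0+y}2)\,\omega_1(2y)\,dy<\infty .
\end{equation}
Let $\cT$ be the set of real measurable $f$ such that, for some $x_0$, $f(y)=0$ for $y<x_0$ and $|f(y)|\lesssim Q(\frac{x_0+y}2)$ for $y\ge x_0$. It is invariant under $K^\top$ and $N^\top$. We write $u[f]=\int uf\,dx$. By \eqref{vmom}, the operators $K$ and $N$ and the pairing with $\cT$ act on functions $u=O(\omega_1)$ by absolutely convergent integrals.

\begin{lemma}\label{lem:jost}
Let $q$ satisfy \eqref{decay} on the right half-axis.
\begin{enumerate}[\rm(i)]
\item On bounded subsets of $\C_+$ we have $|\vec\phi|\asymp|\vec\psi|$, and every solution $\theta$ of $-\theta''+q\theta=z\theta$ satisfies
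\begin{equation}\label{thetaphi}
|\theta(x)\phi(z,y)|\lesssim\omega_1(x)\,\omega_1(2y)\,|\vec\theta|\,|\vec\phi|,\qquad0\le x\le y.
\end{equation}
\item If $z_n\to\la\in\R$ and $c_n\psi(z_n,\cdot)$ converges to a solution $u\neq0$, then $u=O(\omega_1)$ and $c_n\phi(z_n,\cdot)$ converges to the nonzero solution $(I+K)u$. In particular, $\phi(\la,\cdot)=\phi(\la+\I0,\cdot)$ exists for a.e.\ $\la$. It is real a.e.\ outside $\Sigma$, and $W(\phi,\overline\phi)=-2\I\eta$.
\item On $\C_+$ we have $\langle z\rangle^{-1}\lesssim|\phi(z,0)|\lesssim\langle z\rangle$ and $|\vec\phi|\lesssim\langle z\rangle^2$. Moreover, $\phi(\I\tau,x)=\E^{-\kappa x}(1+o(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound $|\vec\phi|\lesssim|\vec\psi|$ follows from \eqref{adm2} and \eqref{vmom}. The same estimates show that $\max|\phi-\psi|\le\frac12\max|\psi|$ on $[x_1,x_1+1]$ for a large $x_1$ independent of $z$. This gives the reverse bound.

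For \eqref{thetaphi}, rescale so that $|\vec\theta|=|\vec\psi|=1$, and put $Y(x)=\sup_{y\ge x}|\theta(x)\psi(z,y)|/\omega_1(x+y)$. By \eqref{prod},
\[
|s(z;t,x)\psi(z,y)|\lesssim\omega_1(x-t)\max_{t\le r\le x+y-t}|\psi(z,r)|,\qquad t\le x\le y .
\]
We have $\theta(x)=\theta_0(x)+\int_0^xs(z;t,x)V(t)\theta(t)dt$. Here $\theta_0$ is a combination of $s(z;0,\cdot)$ and $s(z;-\delta,\cdot)$ with bounded coefficients, for a small fixed $\delta$. Hence $Y(x)\lesssim\omega_1(x)(1+\int_0^x|V|Y)$, and Gronwall's inequality gives $Y\lesssim\omega_1$. Applying $I+K$ in the variable $y$ yields \eqref{thetaphi}.

(ii) The convergence follows from \eqref{adm2}, \eqref{vmom}, dominated convergence, and (i). Identity \eqref{green} also holds for $\phi$. So the ratio of $\Im(\phi'\overline\phi)$ and $\Im(\psi'\overline\psi)$ at $(z,x)$ tends to $1$ as $x\to\infty$, uniformly in $z$. For $z=\la+\I0$ both quantities are independent of $x$, so they are equal.

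(iii) The function $m_q=\phi'(z,0)/\phi(z,0)$ is Herglotz. By \eqref{green} and the invertibility of $I+K$ on $L^2(0,\infty)$, we have $|\phi(z,0)|^2\Im m_q\asymp\Im m$. Every nonconstant Herglotz function $H$ obeys $\langle z\rangle^{-1}\lesssim\Im H\le|H|\lesssim\langle z\rangle$. This gives the bounds. The asymptotics follow from \eqref{high}.
\end{proof}

Now let $q$ satisfy \eqref{decay} on both half-axes. Then $L$ is self-adjoint and bounded below. Put $W(z)=W(\phi_+,\phi_-)$. The Green's function of $L$ is $G(z;x,y)=\phi_-(z,x)\phi_+(z,y)/W(z)$ for $x\le y$, and its Weyl matrix is
\[
\bG(z)=W(z)^{-1}\sym\big(\vec\phi_-\vec\phi_+^{\,\top}\big),\qquad\sym A=\tfrac12(A+A^\top).
\]
Note that
\begin{equation}\label{Gnorm}
\det\bG=-\tfrac14,\qquad\|\bG\|\asymp|\vec\phi_+||\vec\phi_-|/|W|\ge1 .
\end{equation}
The matrix measure of the Herglotz function $\bG$ is the spectral matrix of $L$. Since $\bG$ has finite boundary values a.e., $W(\la)=W(\la+\I0)\ne0$ a.e. The transmission and reflection coefficients are defined by
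\begin{equation}\label{scat}
T_\pm\phi_\mp=\overline{\phi_\pm}+R_\pm\phi_\pm\quad\text{a.e.\ on }\Sigma_\pm,\qquad T_\pm=-2\I\eta_\pm/W .
\end{equation}

To describe the singular spectrum, suppose that $m_\pm(\la+\I\eps)$ has a limit in $\R\cup\{\infty\}$ as $\eps\downarrow0$. Put $n_\pm=(1+m_\pm^2)^{1/2}$. For a suitable branch, $\psi_\pm/n_\pm$ converges to a real solution $\psi^\circ_\pm$ with $|\vec\psi_\pm^{\,\circ}|=1$. Then $\phi_\pm/n_\pm$ converges to a real solution $\phi^\circ_\pm$. The choice of sign will be irrelevant. Given measures $\nu_\pm$ carried by such points, we define the matrix measures
\begin{equation}\label{S}
\begin{split}
d\bS_\pm={}&\frac{1_{\Sigma_\pm}}{2\pi\eta_\pm}\Re\big(\vec\psi_\pm\vec\psi_\pm^{\,*}+R_\pm\vec\psi_\pm\vec\psi_\pm^{\,\top}\big)d\la\\
&+1_{\Sigma_\mp\setminus\Sigma_\pm}\frac{\eta_\mp}{\pi|W|^2}\,\vec\psi_\pm\vec\psi_\pm^{\,\top}d\la+\vec\psi_\pm^{\,\circ}\vec\psi_\pm^{\,\circ\top}d\nu_\pm
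\end{split}
\end{equation}
and, for real $f$, the quadratic forms
\begin{equation}\label{Sform}
\begin{split}
S_\pm[f]={}&\int_{\Sigma_\pm}\frac{|\psi_\pm[f]|^2+\Re(R_\pm\psi_\pm[f]^2)}{2\pi\eta_\pm}\,d\la\\
&+\int_{\Sigma_\mp\setminus\Sigma_\pm}\frac{\eta_\mp\psi_\pm[f]^2}{\pi|W|^2}\,d\la+\int\psi^\circ_\pm[f]^2d\nu_\pm .
\end{split}
\end{equation}
With $\phi$ in place of $\psi$ we denote them by $\bS^\phi_\pm$ and $S^\phi_\pm$. They are nonnegative if $|R_\pm|\le1$.

Suppose that one of the forms $S_+$, $S_+^\phi$ agrees on $C_c^\infty(\R)$ with a form that is bounded on each $L^2(x_0,\infty)$. Then the two forms agree on $\cT$ and on compactly supported $L^2$ functions. Indeed, truncations and mollifications of $f$ are Cauchy sequences for the form, and their transforms converge pointwise.

We will use Poltoratski's theorem \cite{P,JL}. Let $\fm$ be a finite positive measure on $\R$, let $C_\fm(z)=\int(\la-z)^{-1}d\fm(\la)$, and let $f\in L^1(\fm)$. Then for a.e.\ $\la$ with respect to the singular part of $\fm$,
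\begin{equation}\label{polt}
|C_\fm(\la+\I\eps)|\to\infty,\qquad \frac{C_{f\fm}(\la+\I\eps)}{C_\fm(\la+\I\eps)}\to f(\la)\qquad(\eps\downarrow0).
\end{equation}
Locally finite measures are first restricted to a bounded interval.

\begin{lemma}\label{lem:spec}
There are unique, mutually absolutely continuous singular measures $\nu_\pm$ such that the spectral matrix of $L$ equals both $\bS_+^\phi$ and $\bS_-^\phi$.
\end{lemma}

\begin{proof}
Fix a real $\la$. Let $\chi$ be any solution with $W(\phi_+,\chi)=W\ne0$, and put $\bG_\chi=\sym(\vec\chi\vec\phi_+^{\,\top})/W$. If $\la\in\Sigma_+$, there is a unique $R$ with
\begin{equation}\label{ac1}
T_+\chi=\overline{\phi_+}+R\phi_+,\qquad\text{and then}\quad\Im\bG_\chi=\frac1{2\eta_+}\Re\big(\vec\phi_+\vec\phi_+^{\,*}+R\vec\phi_+\vec\phi_+^{\,\top}\big).
\end{equation}
If $\phi_+$ is real, then $\Im(\chi/W)$ has zero Wronskian with $\phi_+$. Hence
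\begin{equation}\label{ac2}
\Im(\chi/W)=c\,\phi_+,\qquad\Im\bG_\chi=c\,\vec\phi_+\vec\phi_+^{\,\top},\qquad c=-\frac{W(\overline\chi,\chi)}{2\I|W|^2}.
\end{equation}
For $\chi=\phi_-$ we have $c=\eta_-/|W|^2$. This identifies the absolutely continuous part.

Let $\fm$ be the trace of the spectral matrix and $\fm_s$ its singular part. By \eqref{polt}, $\bG/C_\fm$ converges $\fm_s$-a.e.\ to the density of the spectral matrix. This density has trace one, and by \eqref{Gnorm} its determinant is zero. So it equals $\vec e\,\vec e^{\,\top}$ for a real solution $e$. A quadratic form determines its linear factors up to scalars. Hence the directions of $\vec\phi_+$ and $\vec\phi_-$ both converge to that of $\vec e$.

By Lemma~\ref{lem:jost}(ii), every subsequential limit of $\psi_+/|\vec\psi_+|$ is then a multiple of $(I+N)e$. Thus $m_+$ has a limit in $\R\cup\{\infty\}$, and $\phi_+^\circ$ is a nonzero multiple of $e$. The same holds on the left. We must therefore take $d\nu_\pm=|\vec\phi_\pm^{\,\circ}|^{-2}d\fm_s$.
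\end{proof}

The scattering data of $q$ are
\[
\mathcal S=\{R_+,\ R_-,\ W,\ \nu_+,\ \nu_-\}.
\]
From them we form, for $r>0$, $z\in\C_+$, and $\la\in\R$,
\[
\bL_\pm(z)=\int_{t<2r}\frac{d\bS_\pm(t)}{t-z},\qquad B_\pm(\la,\eps)=\int_{\la-1}^{\la+1}\frac{d\nu_\pm(t)}{t-\la-\I\eps},\qquad\Xi(z)=\frac{|\vec\psi_+||\vec\psi_-|}{|W(z)|}.
\]
Here $|\vec\psi_\pm|^2=1+|m_\pm|^2$. The next lemma is one-sided, because we need it for the inverse problem as well.

\begin{lemma}\label{lem:cmp}
Let $q$ satisfy \eqref{decay} on the right half-axis. Suppose that $L$ is self-adjoint and bounded below, and that its spectral matrix is $\bS_+^\phi$ for some data $\mathcal S$. Let $\chi$ be its Weyl solution at $-\infty$, normalized by $W(\phi_+,\chi)=W$.
\begin{enumerate}[\rm(i)]
\item $\bS_+$ is locally finite, and $1+\|\bL_+(z)\|\asymp|\vec\psi_+||\vec\chi|/|W|$ for $z\in\C_+$, $|z|\le r$.
\item For $\nu_+$-a.e.\ $\la$ we have $n_+\chi/(WB_+)\to\phi^\circ_+$ as $z=\la+\I\eps\to\la$.
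\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\theta$ be the solution with $W(\phi,\theta)=1$ and $\vec\theta\perp\vec\phi$ in $\C^2$. Then $|\vec\theta||\vec\phi|=1$ and $\chi/W=\theta+\beta\phi$ for some $\beta=\beta(z)$. Hence
\begin{equation}\label{beta}
|\vec\phi||\vec\chi|/|W|\asymp1+|\beta||\vec\phi|^2,\qquad G(z;x,y)=\theta(x)\phi(y)+\beta\phi(x)\phi(y)\quad(x\le y).
\end{equation}
For $x\in[0,1]$ put $e_x=\delta_x+N(x,\cdot)$, so that $\phi[e_x]=\psi(x)$. Let $\bc(z,x)$ be the vector formed by the cosine and sine type solutions of $L_0$ at $0$. The spectral theorem gives
\[
\iint G(z;t,y)\,e_x(t)e_x(y)\,dt\,dy=\int\frac{\bc(\la,x)^\top d\bS(\la)\,\bc(\la,x)}{\la-z}.
\]
Taking $z$ below the spectrum shows that the integral converges absolutely, uniformly in $x\in[0,1]$, and that $\bS$ is locally finite.

Now let $|z|\le r$. By \eqref{beta}, \eqref{thetaphi}, and \eqref{vmom}, the left side is $\beta\psi(z,x)^2+O(1)$. Since $\bc$ is entire in the spectral parameter, the right side is $\bc(z,x)^\top\bL(z)\bc(z,x)+O(1)$. The three products of the components of $\bc(z,\cdot)$ are linearly independent on $[0,1]$, uniformly in $z$ by compactness. Hence $\bL=\beta\vec\psi\vec\psi^{\,\top}+O(1)$. Now use \eqref{beta} and $|\vec\phi|\asymp|\vec\psi|$.

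(ii) By \eqref{polt}, $\sym(\vec\chi\vec\phi^{\,\top})/(WB_+)\to\vec\phi^{\,\circ}\vec\phi^{\,\circ\top}$ for $\nu_+$-a.e.\ $\la$. Also $\vec\phi/n_+\to\vec\phi^{\,\circ}\ne0$. The claim follows because $\|\sym(ab^\top)\|\asymp|a||b|$.
\end{proof}

\begin{theorem}\label{thm:direct}
The scattering data have the following properties.
\begin{enumerate}[\bf I.]
\item $W$ is holomorphic in $\C_+$, with $|W|+|W|^{-1}\lesssim\langle z\rangle^n$ for some $n$, and $W(\I\tau)/(2\sqrt{-\I\tau})\to1$ as $\tau\to+\infty$. It has finite nonzero boundary values a.e., and the following relations hold a.e.:
\begin{align*}
&R_-W=\overline{R_+W},\quad1-|R_\pm|^2=\frac{4\eta_+\eta_-}{|W|^2}&&\text{on }\Sigma_+\cap\Sigma_-,\\
&R_\pm=-\overline W/W&&\text{on }\Sigma_\pm\setminus\Sigma_\mp,\\
&W=\overline W&&\text{on }\R\setminus(\Sigma_+\cup\Sigma_-).
\end{align*}
\item $\nu_\pm$ are locally finite, mutually absolutely continuous, singular positive measures whose supports are bounded below. For $\nu_+$-a.e.\ $\la$, both $m_\pm(\la+\I\eps)$ have limits in $\R\cup\{\infty\}$, and
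\[
\lim_{\eps\downarrow0}\ B_+(\la,\eps)B_-(\la,\eps)\,\frac{W^2}{(1+m_+^2)(1+m_-^2)}(\la+\I\eps)=1 .
\]
\item $\bS_\pm$ are locally finite, and for every $r>0$
\[
1+\|\bL_+(z)\|\ \asymp\ \Xi(z)\ \asymp\ 1+\|\bL_-(z)\|,\qquad z\in\C_+,\ |z|\le r .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf I.} We have $W=\phi_+(z,0)\phi_-(z,0)/G(z;0,0)$. The denominator is a Herglotz function asymptotic to $1/(2\kappa)$. So Lemma~\ref{lem:jost}(iii) gives the bounds and the asymptotics.

From \eqref{scat} we get $R_+W=-W(\overline{\phi_+},\phi_-)$ and $R_-W=-W(\phi_+,\overline{\phi_-})$. The formula for $|R_\pm|$ follows by taking the Wronskian of \eqref{scat} with its complex conjugate. The other relations hold because $\phi_\pm$ is real outside $\Sigma_\pm$.

{\bf II.} In view of Lemma~\ref{lem:spec}, only the limit remains to be proved. Write $\phi_+^\circ=c\,\phi_-^\circ$. Lemma~\ref{lem:cmp}(ii) and its left version give $n_+n_-/(WB_\pm)\to c^{\pm1}$. Multiply these two limits.

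{\bf III.} This is Lemma~\ref{lem:cmp}(i) together with $|\vec\phi_\mp|\asymp|\vec\psi_\mp|$.
\end{proof}

\begin{remark}
At an eigenvalue $\la$ in a common gap, with $m_\pm(\la)$ finite, {\bf II} is the familiar relation $W'(\la)^2=(\gamma^+\gamma^-)^{-2}$ for the norming constants $(\gamma^\pm)^2=\nu_\pm(\{\la\})/(1+m_\pm(\la)^2)$. Condition {\bf III} takes the place of the band edge conditions in \cite{BET,G2}. For example, it gives $(1+\Re R_+)/\eta_+\lesssim\Xi$. So $R_+\to-1$ at an edge where $\eta_+\to0$ and $\Xi$ stays bounded.
\end{remark}

\section{The Gel'fand--Levitan--Marchenko equation}

We first relate the kernels $K$ and $F$ in the equation
\begin{equation}\label{GLM}
K(x,y)+F(x,y)+\int_x^\infty K(x,t)F(t,y)\,dt=0,\qquad y\ge x,
\end{equation}
without reference to the spectral data.

\begin{lemma}\label{lem:KF}
\begin{enumerate}[\rm(i)]
\item Let $K$ satisfy {\rm(A)} and {\rm(B)}. Then
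\begin{equation}\label{fact}
I+F=(I+N)(I+N)^\top
\end{equation}
defines a symmetric continuous kernel $F$ with {\rm(A)} and {\rm(B)}, and \eqref{GLM} holds. If $v$ satisfies \eqref{vmom}, then
\begin{equation}\label{diag}
\int_0^\infty w(x)\Big|\frac d{dx}\big(F(x,x)+K(x,x)\big)\Big|dx<\infty .
\end{equation}
\item Let $F$ be symmetric and continuous with {\rm(A)} and {\rm(B)}. Suppose that $I+F$ is injective on $L^1(x,\infty)$ for every $x$. Then \eqref{GLM} has a unique solution with $K(x,\cdot)\in L^1$. It is continuous and satisfies {\rm(A)}, {\rm(B)}, and \eqref{fact}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\le y$ we have $F(x,y)=N(x,y)+\int_y^\infty N(x,t)N(y,t)dt$. So (A) and (B) follow from \eqref{conv}. Equation \eqref{GLM} is the upper triangular part of $(I+K)(I+F)=I+N^\top$. On the diagonal,
\begin{equation}\label{N2}
F(x,x)+K(x,x)=\int_0^\infty N(x,x+u)^2du .
\end{equation}
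By (A) and (B), this function is locally Lipschitz, with derivative $O(Q(x)^2+\int_x^\infty Q^2)$. By \eqref{vmom}, $(1+x)^2\omega(4x)Q(x)$ is bounded. So the integral in \eqref{diag} is at most a constant times
\[
\int_0^\infty(1+x)\,w\,Q^2dx\lesssim\int_0^\infty(1+x)\,\omega\,Q\,dx<\infty .
\]

(ii) Let $\mathcal F_x$ be the operator on $L^1(0,\infty)$ with kernel $F(x+t,x+u)$. By (A) and continuity, it is a norm limit of operators with continuous compactly supported kernels, so it is compact. It depends continuously on $x$ and tends to $0$ as $x\to\infty$. Hence $(I+\mathcal F_x)^{-1}$ is bounded uniformly in $x\ge x_0$.

Thus $k_x(u)=K(x,x+u)$ exists and is bounded and continuous in $L^1$. Equation \eqref{GLM} then gives (A) and the continuity of $K$. Subtracting the equations at $x+h$ and $x$ and using \eqref{conv}, we get
\[
\big|(I+\mathcal F_{x+h})(k_{x+h}-k_x)(u)\big|\lesssim Q_h(x+u/2).
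\]
So $\|k_{x+h}-k_x\|_1\lesssim h$, and inserting this into the same relation gives (B). Finally, by \eqref{GLM} the symmetric operator $(I+K)(I+F)(I+K)^\top-I$ has a lower triangular kernel. It therefore vanishes.
\end{proof}

\begin{theorem}\label{thm:GLM}
The scattering data have the following further property.
\begin{enumerate}[\bf I.]
\setcounter{enumi}{3}
\item There are symmetric continuous kernels $F_\pm$ such that
\begin{equation}\label{Fdef}
S_\pm[f]=\|f\|^2+\iint F_\pm(x,y)f(x)f(y)\,dx\,dy
\end{equation}
for all real $f\in C_c^\infty(\R)$. The kernel $F_\pm(\pm x,\pm y)$ satisfies {\rm(A)} and {\rm(B)} with some $v$ obeying \eqref{vmom} for $\omega_\pm$. Moreover,
\begin{equation}\label{Fxx}
\pm\int_0^{\pm\infty}w_\pm(|x|)\Big|\frac d{dx}F_\pm(x,x)\Big|dx<\infty .
\end{equation}
\end{enumerate}
The transformation kernels, defined by $\phi_\pm=\psi_\pm\pm\int_x^{\pm\infty}K_\pm\psi_\pm\,dy$, are the unique solutions of
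\begin{equation}\label{GLMpm}
K_\pm(x,y)+F_\pm(x,y)\pm\int_x^{\pm\infty}K_\pm(x,t)F_\pm(t,y)\,dt=0,\qquad\pm y\ge\pm x,
\end{equation}
and
\begin{equation}\label{rec}
q(x)=p_\pm(x)\mp2\frac d{dx}K_\pm(x,x).
\end{equation}
\end{theorem}

\begin{proof}
Define $F$ by \eqref{fact}. For $f\in C_c^\infty$ the function $\tilde f=(I+N)^\top f$ lies in $\cT$. It satisfies $\phi[\tilde f]=\psi[f]$ and $\phi^\circ[\tilde f]=\psi^\circ[f]$. By Lemma~\ref{lem:spec} and Parseval's identity for $L$, we get $S[f]=S^\phi[\tilde f]=\|\tilde f\|^2$. This is \eqref{Fdef}. The remaining claims follow from Lemmas~\ref{lem:K} and~\ref{lem:KF}.
\end{proof}

For the backgrounds of \cite{G2}, Parseval's identity for $L_\pm$ reads $\|f\|^2=\int_{\Sigma_\pm}|\psi_\pm[f]|^2d\la/(2\pi\eta_\pm)$. So \eqref{Fdef} reduces to the three-term formula for $F_\pm$ given there, and {\bf IV} corresponds to \cite[Lem.~4.7]{G2}.

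The next result shows that the second moment is the true threshold for such a statement. A loss at the first moment also appears for Jacobi operators in \cite{EMT}.

\begin{proposition}\label{prop:sharp}
Let $1\le\ell<2$. There are a one-gap background $p$ and a potential $q$ with $\int(1+|x|)^\ell|q-p|\,dx<\infty$ for which the kernel \eqref{fact} satisfies $\int_0^\infty x^\ell|\frac d{dx}F(x,x)|\,dx=\infty$.
\end{proposition}

\begin{proof}
Take the periodic potential with band edges $0$, $1$, $1+\gamma$. Let $V(x)=x^{-\beta}$ for $x\ge1$ and $V=0$ otherwise, where $\beta=2+\ell/2>\ell+1$. Denote mean values by $\mathbb M$. By \eqref{Keq} and \eqref{Dsum}, as $x\to\infty$, uniformly in $y\ge x$,
\[
K(x,y)=-\frac{2\,\xi^{1-\beta}}{\beta-1}\Big(\sum_E\epsilon_E\,\mathbb M(u_E^2)\,u_E(x)u_E(y)+o(1)\Big).
\]
The $u_E$ are periodic or antiperiodic, and they are mutually orthogonal in the mean. Also $\|N(x,\cdot)\|_2\sim\|K(x,\cdot)\|_2$. So \eqref{N2} gives, with some $c>0$,
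\[
F(x,x)+K(x,x)=c\,x^{3-2\beta}(P(x)+o(1)),\qquad P=\sum_E\mathbb M(u_E^2)^3u_E^2 .
\]
Here $u_0^2=\mu(x)/(2\sqrt{1+\gamma})$, where $\mu$ sweeps out $[1,1+\gamma]$. The other two functions $u_E^2$ are $O(\gamma^{1/2})$. Thus the first term of $P$ has oscillation $\asymp\gamma$, while the others are $O(\gamma^2)$. Fix $\gamma$ so small that $P$ is not constant.

Then the variation of $F(x,x)+K(x,x)$ over a period near a large $x$ is $\gtrsim x^{3-2\beta}=x^{-1-\ell}$. So its derivative has infinite $\ell$th moment. The derivative of $K(x,x)$ is $-V/2$, whose $\ell$th moment is finite.
\end{proof}

\section{The inverse scattering problem}

Throughout this section $\mathcal S$ is a set of data satisfying {\bf I--IV}. We begin with the Liouville type lemma on which the solution rests. The contour in its proof is borrowed from Aleksandrov \cite{A}.

\begin{lemma}\label{lem:liou}
Let $H$ be holomorphic in $\C_+$ and suppose that
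\begin{enumerate}[\rm(i)]
\item $|H|\lesssim\Xi$ on bounded subsets of $\C_+$;
\item $H(\la+\I0)$ exists and is real for a.e.\ $\la$;
\item $(H/\Xi)(\la+\I\eps)\to0$ for $\nu_+$-a.e.\ $\la$;
\item $|H(z)|\lesssim\langle z\rangle^n\E^{C|z|^{1/2}}$ on $\C_+$ for some $n$ and $C$, and $H(\I\tau)\to0$ as $\tau\to+\infty$.
\end{enumerate}
Then $H=0$.
\end{lemma}

\begin{proof}
Put $H(\bar z)=\overline{H(z)}$ and fix $r\ge4$. For $|\la|\le r/2$ let $H^*(\la)$ be the supremum of $|H|$ over the cone $|\Re z-\la|<\Im z<1$. By (i) and {\bf III}, $|H|\lesssim1+\|\bL_+\|$ in these cones. The nontangential maximal function of the Cauchy transform of a finite measure is in weak $L^1$. Hence $|\{H^*>t\}|\lesssim1/t$.

Choose $\la_1<\la_2$ at which $H^*$ is finite, and let $Z_t=\{H^*\le t\}$. This is a closed set, and it contains $\la_1,\la_2$ for large $t$. We have $|H|\le t$ on the Lipschitz domain
\[
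\{z:\ \la_1<\Re z<\la_2,\ \dist(\Re z,Z_t)<\Im z<1\}.
\]
Add Cauchy's formulas for this domain and for its mirror image. By (ii), the integrals over $Z_t$ cancel. What remains is the integral over the boundary of the rectangle $(\la_1,\la_2)\times(-1,1)$ and the integrals over the tents above and below $\{H^*>t\}$. The tents have height and total length $O(1/t)$. So the measures $H\,dz$ on them have bounded total variation. Passing to a weak-$*$ limit as $t\to\infty$, we obtain
\[
H=H_0+C_\alpha
\]
in both halves of the rectangle. Here $H_0$ is holomorphic in the whole rectangle, and $\alpha$ is a finite complex measure on $[\la_1,\la_2]$. By (ii) the jump of $H$ vanishes a.e., so $\alpha$ is singular.

Let $\fm$ be the sum of $|\alpha|$ and of the trace of $\bS_+$ restricted to $(-\infty,2r)$. By \eqref{polt}, for $|\alpha|$-a.e.\ $\la\in(\la_1,\la_2)$ we have
\[
|C_\fm|\to\infty,\qquad\frac H{C_\fm}\to\frac{d\alpha}{d\fm}\ne0,\qquad\frac{\bL_+}{C_\fm}\to\frac{d\bS_+}{d\fm}.
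\]
Since $|H|\lesssim1+\|\bL_+\|$, the last limit is nonzero. So on this interval $\alpha$ is absolutely continuous with respect to the singular part of the trace of $\bS_+$, which is $\nu_+$. At the same points $\Xi\lesssim1+\|\bL_+\|\lesssim|C_\fm|\lesssim|H|$ for small $\eps$. By (iii), $\alpha$ must vanish on $(\la_1,\la_2)$.

Thus $H$ is entire. Averaging $\log|H|$ over circles of radius one and using (iv), we see that $H$ has order at most $1/2$. It is bounded on the imaginary axis, so it is bounded by the Phragm\'en--Lindel\"of principle. By (iv) it is zero.
\end{proof}

\begin{lemma}\label{lem:inj}
The operator $I+F_+$ is injective on $L^1(x_0,\infty)$ for every $x_0$. The same holds for $I+F_-$ on $L^1(-\infty,x_0)$.
\end{lemma}

\begin{proof}
Let $f$ be a real solution of $f+F_+f=0$ on $(x_0,\infty)$, extended by zero. By (A), $f\in\cT$. So \eqref{Fdef} gives $S_+[f]=0$, and each of the nonnegative integrands in \eqref{Sform} vanishes. Using {\bf I}, we find the following:
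\begin{itemize}
\item $\psi_+[f]=0$ a.e.\ on $\Sigma_-$, since $|R_+|<1$ on $\Sigma_+\cap\Sigma_-$;
\item $\psi_+[f]/W$ is real a.e.\ on $\Sigma_+\setminus\Sigma_-$, since $R_+=-\overline W/W$ there;
\item $\psi_+^\circ[f]=0$ at $\nu_+$-a.e.\ point.
\end{itemize}
Consider $H(z)=\psi_+[f](z)\,\psi_-(z,x_0)/W(z)$. By \eqref{adm2} it satisfies condition (i) of Lemma~\ref{lem:liou}. The list gives (iii). It also gives (ii), because $\psi_-$ is real outside $\Sigma_-$, and $\psi_+$ and $W$ are real outside $\Sigma_+\cup\Sigma_-$. Condition (iv) follows from {\bf I}, \eqref{green}, \eqref{high}, and the bound $\E^{C|z|^{1/2}}$ for transfer matrices over a fixed interval.

Hence $\psi_+[f]=0$ on $\C_+$, and so $f=0$. The left case is symmetric, as $\nu_+$ and $\nu_-$ have the same null sets.
\end{proof}

By Lemma~\ref{lem:KF}(ii), the equations \eqref{GLMpm} have unique solutions $K_\pm$. Denote the right sides of \eqref{rec} by $q_\pm$. These functions are real and locally integrable on $\R$. By \eqref{diag} and \eqref{Fxx}, $q_\pm$ satisfies \eqref{decay} on $\R_\pm$.

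\begin{lemma}\label{lem:one}
The kernel $K_\pm$ is the transformation kernel of $q_\pm$ at $\pm\infty$. The operator $L^\pm=-d^2/dx^2+q_\pm$ is self-adjoint and bounded below, and its spectral matrix is $\bS_\pm^\phi$.
\end{lemma}

\begin{proof}
We treat the right side.

\emph{Step 1: the differential equation.} Since $\psi[L_0f]=\la\psi[f]$, \eqref{Fdef} shows that $F$ is a weak solution of $\mathcal WF=0$, where $\mathcal W=\partial_x^2-\partial_y^2-p(x)+p(y)$. We regularize it by
\[
J_\delta=\int\zeta_\delta(t)\cos(t\sqrt{L_0})\,dt,
\]
where $\zeta_\delta$ is a smooth even approximate identity supported in $[-\delta,\delta]$. By d'Alembert's formula, for $|t|\le1$,
\[
\cos(t\sqrt{L_0})f(x)=\tfrac12\big(f(x+t)+f(x-t)\big)+O\Big(t^2\max_{|y-x|\le|t|}|f(y)|\Big).
\]
The operator $L_0J_\delta$ has the same form as $J_\delta$, with $-\zeta_\delta''$ in place of $\zeta_\delta$. Hence $F_\delta=J_\delta FJ_\delta$ is a symmetric $C^2$ solution of $\mathcal WF_\delta=0$. For fixed $\delta$ its derivatives up to order two are $O(Q(\xi-2))$. Moreover, $F_\delta\to F$ locally uniformly, and $|F_\delta|\lesssim Q(\xi-1)$ uniformly in $\delta$.

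So the operators $\mathcal F_x$ built from $F_\delta$ converge in norm, uniformly in $x\ge x_0$. For small $\delta$, equation \eqref{GLM} with $F_\delta$ therefore has a solution $K_\delta$ for $x\ge x_0$. It is $C^2$, with derivatives integrable in $y$. As $\delta\to0$, $K_\delta\to K$ locally uniformly and in $L^1(dy)$.

Put $k_\delta(x)=K_\delta(x,x)$ and $V_\delta=-2k_\delta'$. Apply $\mathcal W$ to the equation for $K_\delta$ and integrate by parts twice. This gives
\[
\mathcal WK_\delta+V_\delta(x)F_\delta+\int_x^\infty(\mathcal WK_\delta)(x,t)F_\delta(t,y)\,dt=0 .
\]
Thus $\mathcal WK_\delta-V_\delta(x)K_\delta$ solves the homogeneous equation, and so it vanishes. Two more integrations by parts show that $\phi_\delta=(I+K_\delta)\psi$ solves $-\phi_\delta''+(p+V_\delta)\phi_\delta=z\phi_\delta$ for $z\in\C_+$.

The pair $(\phi_\delta,\phi_\delta'+2k_\delta\phi_\delta)$ satisfies a linear first order system whose coefficients involve only $p-z$ and $k_\delta$. These coefficients converge locally uniformly, and so does $\phi_\delta$. Hence $\phi=(I+K)\psi$ solves $-\phi''+q_+\phi=z\phi$. By (A) it is the Jost solution. Since the Weyl solutions are complete in $L^2(x,\infty)$, $K$ is the kernel of Lemma~\ref{lem:K}.

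\emph{Step 2: the spectral matrix.} Let $f$ be real and bounded with compact support. Then $\tilde f=(I+K)^\top f\in\cT$. By \eqref{Fdef} and \eqref{fact},
\[
S^\phi[f]=S[\tilde f]=\langle(I+F)\tilde f,\tilde f\rangle=\|f\|^2 .
\]
So the eigenfunction transform for $q_+$ is an isometry from $L^2(\R)$ into $L^2(\bS^\phi)$. It carries the minimal operator into multiplication by $\la$. The support of $\bS^\phi$ is bounded below, so the minimal operator is bounded below. A semibounded minimal Schr\"odinger operator on $\R$ with locally integrable potential is essentially self-adjoint (see \cite{CG}). Therefore the isometry also intertwines the resolvents, and $\bS^\phi$ is the spectral matrix.
\end{proof}

It remains to show that the two reconstructions agree. Let $\phi_\pm$ be the Jost solution of $L^\pm$ at $\pm\infty$. Let $\chi_\mp$ be the Weyl solution of $L^\pm$ at $\mp\infty$, normalized by
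\begin{equation}\label{chi}
W(\phi_+,\chi_-)=W(\chi_+,\phi_-)=W .
\end{equation}

\begin{lemma}\label{lem:glue}
We have $q_+=q_-$ and $\chi_\pm=\phi_\pm$.
\end{lemma}

\begin{proof}
Fix $x$. Following Marchenko \cite{M}, we consider
\[
H(z)=\frac{\phi_+(z,x)\phi_-(z,x)-\chi_+(z,x)\chi_-(z,x)}{W(z)}
\]
and check the four conditions of Lemma~\ref{lem:liou}.

(i) Lemma~\ref{lem:cmp}(i) and {\bf III} give $|\vec\chi_\mp|\asymp|\vec\psi_\mp|$. Also $|\vec\phi_\pm|\asymp|\vec\psi_\pm|$. Hence $|H|\lesssim\Xi$.

(ii) The Weyl matrices of $L^\pm$ have boundary values a.e., and hence so do $\chi_\mp$. Their imaginary parts are $\pi$ times the densities of $\bS_\pm^\phi$. Comparison with \eqref{ac1} and \eqref{ac2} shows that a.e.
\[
T_\pm\chi_\mp=\overline{\phi_\pm}+R_\pm\phi_\pm\quad\text{on }\Sigma_\pm,\qquad\Im\frac{\chi_\mp}W=\frac{\eta_\mp}{|W|^2}\,\phi_\pm\quad\text{outside }\Sigma_\pm .
\]
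On $\Sigma_+\cap\Sigma_-$ put $b=R_+W$. By {\bf I}, $R_-W=\bar b$ and $|W|^2-|b|^2=4\eta_+\eta_-$. Hence
\[
4\eta_+\eta_-H=2\Re\big(\overline W\phi_+\phi_-+b\,\phi_+\overline{\phi_-}\big).
\]
On $\Sigma_+\setminus\Sigma_-$, both $\phi_-$ and $\chi_-=\Im(\overline W\phi_+)/\eta_+$ are real. Hence
\[
\Im H=\phi_-\frac{\Im(\overline W\phi_+)}{|W|^2}-\chi_-\frac{\eta_+\phi_-}{|W|^2}=0 .
\]
The set $\Sigma_-\setminus\Sigma_+$ is treated in the same way. Outside $\Sigma_+\cup\Sigma_-$, all of $W$, $\phi_\pm$, and $\chi_\pm$ are real.

(iii) Write
\[
H=\frac{n_+n_-}W\left(\frac{\phi_+}{n_+}\,\frac{\phi_-}{n_-}-\frac{W^2B_+B_-}{n_+^2n_-^2}\cdot\frac{n_+\chi_-}{WB_+}\cdot\frac{n_-\chi_+}{WB_-}\right).
\]
The first factor is $O(\Xi)$. By Lemma~\ref{lem:cmp}(ii) and {\bf II}, the bracket tends to $\phi_+^\circ\phi_-^\circ-\phi_+^\circ\phi_-^\circ=0$ at $\nu_+$-a.e.\ point.

(iv) Let $G^\pm$ be the Green's function of $L^\pm$. Then $\chi_\mp(z,x)=WG^\pm(z;x,x)/\phi_\pm(z,x)$. Both $G^\pm(z;0,0)$ and $\mp\chi_\mp'(z,0)/\chi_\mp(z,0)$ are Herglotz functions. By {\bf I} and Lemma~\ref{lem:jost}(iii), the initial data of all four solutions, and $1/W$, are bounded by a power of $\langle z\rangle$. This gives the growth bound. For $z=\I\tau$ we have $G^\pm(z;x,x)\sim1/(2\kappa)$ and $W\sim2\kappa$. So $\chi_\pm\sim\phi_\pm\sim\E^{\mp\kappa x}$, and $H\to0$.

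Thus $\phi_+\phi_-=\chi_+\chi_-$ for all $x$ and all $z\in\C_+$. None of these Weyl solutions has zeros. Taking logarithmic derivatives, we get
\[
\frac{\chi_-'}{\chi_-}-\frac{\phi_+'}{\phi_+}=\frac{\phi_-'}{\phi_-}-\frac{\chi_+'}{\chi_+}.
\]
By \eqref{chi}, this means $\phi_+\chi_-=\chi_+\phi_-$. The two product identities together give $\chi_\pm^2=\phi_\pm^2$, and the asymptotics in (iv) fix the sign. So $\phi_+$ solves both equations, and $q_+=q_-$.
\end{proof}

We can now collect our results.

\begin{theorem}\label{thm:main}
Let $p_\pm$ be real, bounded, and continuous, and let $\omega_\pm$ be admissible weights for them. A set $\mathcal S=\{R_+,R_-,W,\nu_+,\nu_-\}$ is the scattering data of a real potential $q\in L^1_{\rm loc}(\R)$ satisfying \eqref{decay} if and only if it has the properties {\bf I--IV} of Theorems~\ref{thm:direct} and~\ref{thm:GLM}. The potential is unique. It is given by \eqref{rec} for either sign, where $K_\pm$ is the unique solution of \eqref{GLMpm}. In particular, it is determined by $R_+$, $\nu_+$, and the restriction of $|W|$ to $\Sigma_-\setminus\Sigma_+$.
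\end{theorem}

\begin{proof}
Necessity, uniqueness, and the reconstruction formula are contained in Theorems~\ref{thm:direct} and~\ref{thm:GLM}. Conversely, assume {\bf I--IV}. By Lemma~\ref{lem:glue}, $q=q_+=q_-$ satisfies \eqref{decay} on both half-axes, and its Jost solutions have Wronskian $W$. By Lemma~\ref{lem:one}, its spectral matrix is $\bS_+^\phi=\bS_-^\phi$. Hence, by \eqref{ac1} and Lemma~\ref{lem:spec}, its reflection coefficients are $R_\pm$ and its norming measures are $\nu_\pm$.
\end{proof}

\end{document}
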